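# Quality control for permutation patterns: the optimal exponent is 5/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marcussen, Rubinfeld and Sudan showed that quality control for a permutation pattern of length $k$ is possible with $\tilde O(k^8/\varepsilon^5)$ queries and time, and that every pattern needs $k^{3/2-o(1)}$ queries. They asked for the exact dependence on $k$ and $\varepsilon$. We show that the worst-case query complexity is $\Theta(k^{5/2}/\varepsilon^2)$, and that time $\tilde O(k^{5/2}/\varepsilon^2)$ suffices to certify all patterns at once. Every pattern needs $\Omega(k^2/\varepsilon^2)$ queries, and this is tight up to logarithms for almost all patterns. We also settle the worst case of the finite-alphabet problem up to logarithms.

## 1. Introduction

Let $\tau$ be a permutation of $[k]$. A *copy* of $\tau$ in $f:[n]\to\mathbb R$ is a tuple $i_1<\dots<i_k$ such that $f(i_a)<f(i_b)$ if and only if $\tau(a)<\tau(b)$. Let $C_\tau(f)$ be the number of copies, and put
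$$Q_\tau(f)=k!\,C_\tau(f)\Big/\binom nk .$$

Fix a non-atomic distribution $p$ on $\mathbb R$ and a constant $\delta\in(0,1/10]$. Following [MRS25, MRS26], an *$\varepsilon$-tester* (or quality control algorithm) for $\tau$ queries entries of $f$ and has two properties.

* **Completeness.** For all sufficiently large $n$, it accepts $f\sim p^{\otimes n}$ with probability at least $1-\delta$.
* **Soundness.** It rejects every $f$ with $|Q_\tau(f)-1|>\varepsilon$ with probability at least $2/3$.

As in [MRS26], constants in upper bounds may depend on $\delta$. Let $q(\tau,\varepsilon)$ be the least query complexity of an $\varepsilon$-tester, with adaptive queries allowed. Throughout, $k\ge2$ and $0<\varepsilon\le1/2$. The letters $C,c$ denote positive constants that may change between uses, and $(k)_a=k(k-1)\cdots(k-a+1)$.

### Previous and new results

To my knowledge, the best previous bounds are those of [MRS26].

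| Problem | [MRS26] | This paper |
|---|---|---|
| Time, every pattern | $\tilde O(k^8/\varepsilon^5)$ | $\tilde O(k^{5/2}/\varepsilon^2)$ |
| Queries, every pattern | $\tilde O(k^7/\varepsilon^2)$ | $O(k^{5/2}/\varepsilon^2)$ |
| Lower bound, increasing pattern | $k^{2-o(1)}$ | $\Omega(k^{5/2}/\varepsilon^2)$ |
| Queries, almost every pattern | $\tilde O(k^7/\varepsilon^2)$ | $\tilde O(k^2/\varepsilon^2)$ |
| Lower bound, every pattern | $k^{3/2-o(1)}$ | $\Omega(k^2/\varepsilon^2)$ |

**Theorem 1 (fast tester).** There is a nonadaptive, comparison-based algorithm that is an $\varepsilon$-tester simultaneously for all patterns of length at most $k$. It makes $O(k^{5/2}\varepsilon^{-2}\log^8(k/\varepsilon))$ queries and runs in time $O(k^{5/2}\varepsilon^{-2}\log^9(k/\varepsilon))$. It does not need to know $p$, and completeness holds once $n\ge\operatorname{poly}(k/\varepsilon)$.

**Theorem 2 (lower bounds).** Every $\tau$ of length $k$ has $q(\tau,\varepsilon)=\Omega(k^2/\varepsilon^2)$. The increasing pattern has $q(\tau,\varepsilon)=\Omega(k^{5/2}/\varepsilon^2)$.

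**Theorem 3 (sharp query bounds).** Every $\tau$ of length $k$ has $q(\tau,\varepsilon)=O(k^{5/2}/\varepsilon^2)$. For each $\zeta\in(0,1)$, all but a $\zeta$ fraction of the patterns of length $k$ have
$$q(\tau,\varepsilon)=O\big(\zeta^{-1}k^2(\varepsilon^{-2}+\log^2k)\big).$$

In particular,
$$\max_{\tau\in S_k}q(\tau,\varepsilon)=\Theta(k^{5/2}/\varepsilon^2),\qquad \min_{\tau\in S_k}q(\tau,\varepsilon)=\tilde\Theta(k^2/\varepsilon^2).$$
The testers of Theorem 3 query uniformly random positions. They use the quantiles of $p$ and are not claimed to run in polynomial time.

The paper [MRS26] also treats a distribution $p$ on a finite alphabet, with least probability $p_{\min}>0$. There the statistic is the number of occurrences of a word $P$ as a subsequence, divided by $\binom nk\prod_i p(P_i)$. That paper gives $\tilde O(k^5/(\varepsilon^2p_{\min}^2))$ queries and $\tilde O(k^7/(\varepsilon^2p_{\min}^2))$ time. It also proves that some word needs $\Omega(k^2/(\varepsilon^2p_{\min}))$ queries. We match this lower bound up to logarithms.

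**Theorem 4 (words).** For every word of length $k$, quality control is possible with $\tilde O(k^2/(\varepsilon^2p_{\min}))$ queries and time.

### Methods and credit

The tester of [MRS26] checks a two-dimensional "jumbledness" condition on a uniform sample. Our fast tester instead samples inside short blocks of consecutive positions. This reduces the counting problem to a one-dimensional inequality, which we prove by a Littlewood–Paley decomposition. Queries are divided among blocks by Levin's work investment strategy [L87].

Theorem 3 uses a different argument. The idea of controlling fluctuations by also testing partial copies comes from [MRS25, MRS26]. We implement it with a weighted $L^2$ norm, which we follow along the classical reverse martingale of a U-statistic.

The exponent $5/2$ also appears in Pinsky's work [P06] on the variance of the number of increasing subsequences of a *random* permutation. Lemma 9(i) below is an analogue of his overlap estimate. Such a variance bound does not by itself give worst-case soundness.

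## 2. The probability that independent variables are in order

Let $s$ be a power of two. A probability measure $\nu$ on $[0,1)$ is *$s$-regular* if
$$\big|\nu(J)-|J|\big|\le\sqrt{|J|/s}\qquad\text{for every dyadic interval $J\subseteq[0,1)$ with } |J|\ge1/s .$$
Every probability measure on $[0,1)$ is $1$-regular.

**Lemma 5.** There is an absolute constant $C_0$ with the following property. Let $M\ge 2$, $0<\eta\le1$, $\Lambda=\log_2(2kM)$ and $K\ge C_0k^{3/2}\Lambda^5/\eta$. Let $Y_1,\dots,Y_k$ be independent, where the law $\nu_i$ of $Y_i$ is $s_i$-regular and $s_i\le M$. Let $P$ be either $\Pr(Y_1<\dots<Y_k)$ or $\Pr(Y_1\le\dots\le Y_k)$. Then
$$|k!\,P-1|\le\eta+2\Big(\prod_{i=1}^k(1+2K/s_i)-1\Big).$$

**Proof.**

*Step 1: smoothing.* Let $\tilde\nu_i$ spread the $\nu_i$-mass of each dyadic interval of length $1/s_i$ uniformly over that interval. Write its density as $1+h_i$, and set $h_i=0$ outside $[0,1)$.

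Regularity gives $|h_i|\le1$. It follows that $|\int_Jh_i|\le\sqrt{|J|/s_i}$ for dyadic intervals of every length. Up to a null set, any interval is a disjoint union of dyadic intervals with at most two of each length. Hence
$$\Big|\int_Jh_i\Big|\le7\sqrt{|J|/s_i}\qquad\text{for every interval }J.$$

Suppose $u,v\in L^2(\mathbb R)$ have Fourier transforms supported in $[-F,F]$, so that $\|u'\|_2\le F\|u\|_2$ and likewise for $v$. We claim that
$$\Big|\int h_iuv\Big|\le21\sqrt{\min(F,M)/s_i}\ \|u\|_2\|v\|_2. \tag{1}$$
For $F\ge M$ this follows from $|h_i|\le1$. Otherwise put $\psi=uv$ and partition $\mathbb R$ into intervals $J$ of length $1/F$. Integration by parts on either side of a point where $|\psi|$ is smallest gives
$$\Big|\int_Jh_i\psi\Big|\le\frac7{\sqrt{Fs_i}}\Big(F\int_J|\psi|+\int_J|\psi'|\Big).$$
Sum over $J$, using $\|\psi\|_1\le\|u\|_2\|v\|_2$ and $\|\psi'\|_1\le2F\|u\|_2\|v\|_2$. This proves (1).

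*Step 2: one term of the expansion.* Let $\tilde P$ be the order probability for the laws $\tilde\nu_i$. If $U_1<\dots<U_k$ are uniform order statistics, then
$$k!\,\tilde P-1=\sum_{\emptyset\ne I\subseteq[k]}T_I,\qquad T_I=\mathbb E\prod_{i\in I}h_i(U_i).$$
Fix $I=\{i_1<\dots<i_a\}$. Put $i_0=0$, $i_{a+1}=k+1$ and $d_l=i_{l+1}-i_l$ for $0\le l\le a$. Let
$$\gamma_d(t)=\frac{k^dt^{d-1}e^{-kt}}{(d-1)!}\,\mathbf 1_{t>0}.$$
With $y_0=0$ and $y_{a+1}=1$, the density of $(U_i)_{i\in I}$ is
$$k!\,e^kk^{-k-1}\prod_{l=0}^a\gamma_{d_l}(y_{l+1}-y_l).$$
The prefactor is at most $e/\sqrt k$. Write $H_i$ for multiplication by $h_i$ and $\Gamma_d$ for convolution with $\gamma_d$. Then
$$|T_I|\le\frac e{\sqrt k}\,\Big|\big\langle\gamma_{d_a}(1-\cdot),\ H_{i_a}\Gamma_{d_{a-1}}\cdots H_{i_2}\Gamma_{d_1}H_{i_1}\gamma_{d_0}\big\rangle\Big|.$$

Put $F_l=k/\sqrt{d_l}\ge1$. We have
$$|\hat\gamma_{d_l}(\xi)|=(1+\xi^2/k^2)^{-d_l/2}\le\min(1,F_l/|\xi|).$$
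Split each $\gamma_{d_l}$ into frequency pieces. Piece $0$ has frequencies $|\xi|\le F_l$, and piece $j\ge1$ has frequencies $2^{j-1}F_l<|\xi|\le2^jF_l$. The expansions converge in $L^2$ for the two end functions and strongly for the convolution operators. For a choice of pieces $j_0,\dots,j_a$ we have three bounds.

* Each end function ($l=0,a$) has $L^2$ norm at most $C\sqrt{F_l}\,2^{-j_l/2}$.
* Each convolution ($0<l<a$) has operator norm at most $2^{1-j_l}$.
* By (1), $H_{i_l}$ acts between its two adjacent frequency ranges with norm at most
$$21\Big(s_{i_l}^{-1}\max(F_{l-1},F_l)\,\min(2^{j_{l-1}},M)\,\min(2^{j_l},M)\Big)^{1/2}.$$

The sums over $j_0,\dots,j_a$ now factor. Up to constants, each equals $\sum_j2^{-j}\min(2^j,M)$ or $\sum_j2^{-j/2}\min(2^j,M)^{1/2}$, and so is $O(\Lambda)$. Since $a+1\le2a$, we obtain $|T_I|\le w_I\prod_{i\in I}s_i^{-1/2}$, where
$$w_I^2=(Ck\Lambda^4)^a\,\frac k{\sqrt{d_0d_a}}\prod_{l=1}^a\big(d_{l-1}^{-1/2}+d_l^{-1/2}\big).$$

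*Step 3: summing over $I$.* The part of $w_I^2$ that depends on the $d_l$ expands into $2^a$ monomials $\prod_ld_l^{-e_l}$. In each of them $e_l\in\{0,\frac12,1\}$ and $\sum_le_l=1+a/2$.

We sum one monomial over $d_0+\dots+d_a=k+1$. Choose which $d_l$ is largest. That gap is determined by the others, and its factor is at most $(a+1)k^{-e_l}$. Sum each other gap freely, using $\sum_{d\le k}d^{-e_l}\le2\Lambda k^{1-e_l}$. The total is at most $(a+1)^2(2\Lambda)^ak^{a/2-1}$. Therefore
$$\sum_{|I|=a}w_I^2\le(Ck^{3/2}\Lambda^5)^a.$$
For $C_0$ large enough, this gives $\sum_{I\ne\emptyset}w_I^2K^{-|I|}\le\eta$. By Cauchy–Schwarz,
$$|k!\,\tilde P-1|\le\Big(\eta\sum_{I\ne\emptyset}\prod_{i\in I}\frac K{s_i}\Big)^{1/2}\le\eta+\prod_i(1+K/s_i)-1. \tag{2}$$
The same argument, with the same $K$, applies to every subfamily $A\subseteq[k]$. So the order probability $\tilde P_A$ of that subfamily satisfies
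$$|A|!\,\tilde P_A\le2\prod_{i\in A}(1+K/s_i). \tag{3}$$
This is trivial when $|A|\le1$.

*Step 4: undoing the smoothing.* For every interval $J$ we have $|\nu_i(J)-\tilde\nu_i(J)|\le4/s_i$, because only the two bins at the ends of $J$ contribute.

Condition on all variables but the $i$th. The order event requires the other variables to be in order and the $i$th to lie in an interval. So replacing $\nu_i$ by $\tilde\nu_i$ in any independent family changes its order probability by at most $4/s_i$ times the order probability of that family with $i$ deleted.

Make this replacement for $i=1,\dots,k$ in turn, also in every error term that arises. We get
$$|P-\tilde P|\le\sum_{\emptyset\ne R\subseteq[k]}\tilde P_{[k]\setminus R}\prod_{i\in R}\frac4{s_i}.$$
By (3), together with $k!\le k^{|R|}(k-|R|)!$ and $4k\le K$,
$$k!\,|P-\tilde P|\le2\prod_i(1+2K/s_i)-2\prod_i(1+K/s_i).$$
Adding (2) proves the lemma. ∎

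## 3. The fast tester

### A counting lemma

Let $K$ and $M$ be as in Lemma 5, with $M$ a power of two. Partition $[n]$ into intervals, called *blocks*, and give block $b$ the weight $\pi_b=|b|/n$. Let $\Phi:\mathbb R\to[0,1)$ be any nondecreasing map. Let $\nu_b$ be the law of $\Phi(f(i))$ for a uniform $i\in b$. Let $s_b$ be the largest power of two $s\le M$ for which $\nu_b$ is $s$-regular.

**Lemma 6.** Suppose that $M\ge kK/\eta$, that $\max_b\pi_b\le1/(kM)$, and that
$$\sum_b\pi_b/s_b\le2/M. \tag{4}$$
If $\eta\le1/2$, then $|Q_\tau(f)-1|\le C\eta$ for every $\tau$ of length at most $k$.

**Proof.** The hypotheses persist when $k$ decreases, so assume that $\tau$ has length $k$.

For $x_b\ge0$ put $\mathcal H(x)=k!\sum_{b_1\le\dots\le b_k}\prod_ix_{b_i}$. The cycle index formula gives
$$\mathcal H(x)=\sum_{\sigma\in S_k}\ \prod_{\text{cycles }\gamma\text{ of }\sigma}\ \sum_bx_b^{|\gamma|}\ \le\ \prod_{i=0}^{k-1}\Big(\sum_bx_b+i\max_bx_b\Big).$$
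Take $x_b=\pi_b(1+2K/s_b)$. Then $\sum_bx_b\le1+4\eta/k$ and $\max_bx_b\le3\eta/k^2$. Hence
$$1\le\mathcal H(\pi)\le\mathcal H(x)\le e^{7\eta}.$$
A union bound on collisions also gives
$$k!\sum_{b_1<\dots<b_k}\prod_i\pi_{b_i}\ge1-k^2\max_b\pi_b\ge1-\eta.$$

In every copy of $\tau$, the blocks are nondecreasing and the $\Phi$-values are weakly ordered as $\tau$ prescribes. Conversely, a tuple with strictly increasing blocks and $\Phi$-values strictly in that order is a copy. Apply Lemma 5 to each tuple of blocks, listed in the order prescribed by $\tau$. This gives
$$1-\eta-\mathcal E\ \le\ k!^2\,C_\tau(f)/n^k\ \le\ \mathcal H(\pi)+\mathcal E,$$
where $\mathcal E=\eta\mathcal H(\pi)+2(\mathcal H(x)-\mathcal H(\pi))=O(\eta)$.

The middle term equals $Q_\tau(f)\,(n)_k/n^k$. Since $1/n\le\max_b\pi_b$, we have $1-\eta\le(n)_k/n^k\le1$, and the lemma follows. ∎

### Proof of Theorem 1

Let $\eta$ be a sufficiently small constant multiple of $\varepsilon$. Put $K=C_0k^{3/2}\log_2^5(2kM)/\eta$, where $M$ is the least power of two with $M\ge kK/\eta$. Then $M=O(k^{5/2}\varepsilon^{-2}\log^5(k/\varepsilon))$. Let $g=\lceil C_1\log M\rceil$ for a large constant $C_1$.

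Reject if $n<M^4$. Otherwise use blocks of length $gM$, with the last block absorbing the remainder. Then $\max_b\pi_b\le1/(kM)$. The algorithm is as follows.

1. Query $gM-1$ distinct random positions. For $1\le j<M$, let $y_j$ be the $jg$-th smallest value seen. Put $\Phi(y)=\#\{j:y_j<y\}/M$.
2. For each $s=2,4,\dots,M$, repeat the following $\lceil10(M/s)\log_2M\rceil$ times. Choose a block $b$ with probability $\pi_b$ and query $gs$ distinct random positions in it. Let $\hat\nu$ be the empirical law of their $\Phi$-values. Reject if $|\hat\nu(J)-|J||>\frac12\sqrt{|J|/s}$ for some dyadic $J$ with $|J|\ge1/s$.
3. If no test has rejected, accept.

The queried positions do not depend on the answers. There are $O(M\log^3M)$ queries, and each costs $O(\log M)$ time.

*Soundness.* Suppose that $|Q_\tau(f)-1|>\varepsilon$ for some $\tau$ of length at most $k$, and fix any outcome $\Phi$ of step 1. By Lemma 6, (4) fails. Let $\beta_s$ be the total weight of the blocks that are not $s$-regular. Then
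$$\frac2M<\sum_b\frac{\pi_b}{s_b}\le\frac1M+\sum_{s=2,4,\dots,M}\frac{2\beta_s}s .$$
So $\beta_s\ge s/(2M\log_2M)$ for some $s$. At that scale, step 2 chooses a block $b$ that is not $s$-regular with probability at least $1-e^{-5}$.

Let $J$ witness the irregularity, and put $D=|\nu_b(J)-|J||$. Then $D^2>|J|/s$ and $D>1/s$. Hence
$$\operatorname{Var}\hat\nu(J)\le\frac{|J|+D}{gs}\le\frac{2D^2}g.$$
To pass the test, $\hat\nu(J)$ must be at least $D/2$ from its mean. By Chebyshev's inequality this has probability at most $8/g$. So the algorithm rejects with probability at least $2/3$.

*Completeness.* Let $f\sim p^{\otimes n}$ with $n\ge M^4$. With probability $1-O(1/M)$, the positions of step 2 avoid those of step 1. Condition on such a choice of positions.

For a dyadic $J$ with $|J|\ge1/M$, the mass $p(\Phi^{-1}J)$ is a sum of $gM|J|$ out of $gM$ uniform spacings. Its tails are binomial tails. By the Chernoff bound, it is within $\frac14\sqrt{|J|/M}$ of $|J|$ except with probability $2e^{-cg}$.

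Given such a $\Phi$, each $gs\,\hat\nu(J)$ is binomial. So $\hat\nu(J)$ is within $\frac14\sqrt{|J|/s}$ of $p(\Phi^{-1}J)$ except with probability $2e^{-cg}$. There are $O(M\log^2M)$ events in total, so for large $C_1$ the rejection probability is $O(1/M)$. This is at most $\delta$ when $\eta/\varepsilon$ is a small enough constant. ∎

### Proof of Theorem 4

Call a law $\nu$ on the alphabet $s$-regular if $|\nu(\sigma)-p(\sigma)|\le\sqrt{p(\sigma)/s}+1/s$ for every letter $\sigma$. Let $\nu_b$ be the law of a uniformly chosen entry of block $b$. Let $M$ be the least power of two that is at least $k^2/(\eta^2p_{\min})$. Run the algorithm above without step 1, testing this condition with half the tolerance.

There are at most $M$ letters. A letter absent from the sample can fail the test only if $p(\sigma)>1/(2s)$, and there are at most $2s$ such letters. So the total time is $\tilde O(M)$. Bernstein's inequality gives completeness. The same Chebyshev argument as before gives rejection whenever (4) fails.

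Suppose that (4) holds, and put $D_b=\max_\sigma|\nu_b(\sigma)/p(\sigma)-1|$. By Jensen's inequality,
$$\sum_b\pi_bD_b\le\sqrt{\frac2{Mp_{\min}}}+\frac2{Mp_{\min}}\le\frac{4\eta}k.$$
For each tuple of blocks,
$$\Big|\prod_i\frac{\nu_{b_i}(P_i)}{p(P_i)}-1\Big|\le\prod_i(1+D_{b_i})-1.$$
Repeat the proof of Lemma 6 with this inequality in place of Lemma 5, and with $x_b=\pi_b(1+D_b)\le2\eta/k^2$. It shows that the normalized count of $P$ is $1+O(\eta)$. ∎

## 4. Lower bounds

Let $X_1<\dots<X_k$ and $Y_1<\dots<Y_k$ be two independent families of uniform order statistics, and put $Z_i=(X_i,Y_{\tau(i)})$. For a Borel set $U\subseteq[0,1]^2$ of area $|U|$, define
$$D(U)=\sum_i\Pr(Z_i\in U)-k|U|.$$

**Lemma 7.** Suppose that $D(U)\ge\gamma k$ with $\gamma>0$, and that every vertical section of $U$ has measure at most $\omega$. If $\varepsilon/k\le\gamma^2/8$, then
$$q(\tau,\varepsilon)\ge\frac{\gamma^2k^2}{32\,\omega\,\varepsilon^2}.$$

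**Proof.** The quantile function of $p$ is strictly increasing, so we may assume that $p$ is uniform on $[0,1]$.

Let $u(x)$ be the measure of the section of $U$ at $x$, and put $h(x,y)=\mathbf 1_U(x,y)-u(x)$. Then $|h|\le1$, and for every $x$,
$$\int h(x,y)\,dy=0,\qquad\int h(x,y)^2\,dy\le\omega.$$
Also $\sum_i\mathbb Eh(Z_i)=D(U)$. Put $\theta=4\varepsilon/(\gamma k)$, so that $\theta\le\gamma/2\le1/2$.

Independently for each $j\in[n]$, choose $x_j$ uniformly in $((j-1)/n,j/n]$ and draw $f(j)$ from the density $1+\theta h(x_j,\cdot)$. For a uniform index $j$, the point $(x_j,f(j))$ has density $1+\theta h$. Hence, as $n\to\infty$,
$$\mathbb E\,Q_\tau(f)\to F:=\mathbb E\prod_i(1+\theta h(Z_i)).$$
Moreover $\operatorname{Var}Q_\tau(f)=O_k(1/n)$, since disjoint tuples are independent. By Jensen's inequality and the bound $\log(1+t)\ge t-t^2$ for $|t|\le1/2$,
$$\log F\ge\theta\gamma k-\theta^2k\ge2\varepsilon.$$
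So a tester accepts this random $f$ with probability at most $1/3+o(1)$. It accepts a uniform i.i.d. sequence with probability at least $9/10$.

The entries of $f$ are independent. The Kullback–Leibler divergence of each entry from the uniform law is at most its $\chi^2$ divergence, which is at most $\theta^2\omega$. By the chain rule, the transcript of $q$ adaptive queries has divergence at most $q\theta^2\omega$. Pinsker's inequality then gives $q\theta^2\omega\ge1/2$. ∎

**Proof of Theorem 2.** We use the bound $\operatorname{Var}X_i=\operatorname{Var}Y_i\le\min(1/(4k),\,i/k^2)$.

*Arbitrary patterns.* Suppose first that $k\ge2^{10}$, and put $r=\lfloor k/2^{10}\rfloor$. For each $i$ with $\tau(i)\le r$, take the box centered at $\mathbb EZ_i$ with half-width $1/\sqrt k$ and half-height $1/(16\sqrt k)$. Its area is $1/(4k)$. By Chebyshev's inequality it contains $Z_i$ with probability at least $1/2$. Let $U$ be the union of these boxes, intersected with the unit square. Then
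$$D(U)\ge r/2-r/4\ge k/2^{13}.$$

Now let $2\le k<2^{10}$. The sum of the densities of the $Z_i$ is a polynomial with integral $k$. It is not constant, because at $x=0$ it equals $k$ times the density of $Y_{\tau(1)}$. So the set $U$ on which it exceeds $k$ has $D(U)>0$. There are only finitely many such patterns.

Thus one absolute constant $\gamma>0$ works for every pattern. Lemma 7 with $\omega=1$ gives the bound when $\varepsilon/k\le\gamma^2/8$. Otherwise $k^2/\varepsilon^2=O(1)$, and it suffices that every tester makes at least one query.

*The increasing pattern.* By the general bound we may assume $k\ge64$. Take $U=\{(x,y):|x-y|\le1/\sqrt k\}$. Since $\mathbb E(X_i-Y_i)^2\le1/(2k)$, we have $\Pr(Z_i\in U)\ge1/2$ for every $i$. Also $|U|\le2/\sqrt k\le1/4$. Apply Lemma 7 with $\gamma=1/4$ and $\omega=2/\sqrt k$. ∎

## 5. Sharp query bounds

### Partial copies

Let $F_p$ be the distribution function of $p$. Give position $v$ the *column* $\lceil kv/n\rceil$ and the *row* $\max(1,\lceil kF_p(f(v))\rceil)$. This pair is its *cell* $z(v)\in[k]^2$.

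Let $z$ be an $a$-tuple of cells, where $0\le a\le k$, and let $B$ be a set of $k-a$ positions. Put $\phi_z(B)=1$ if the roles $1,\dots,k$ can be assigned bijectively to the elements of $B$ and the entries of $z$ so that:

* within $B$, positions strictly increase with the role $i$, and values strictly increase with $\tau(i)$;
* over all $k$ roles, columns weakly increase with $i$, and rows weakly increase with $\tau(i)$.

Otherwise put $\phi_z(B)=0$. Replacing an element by its cell only weakens these conditions, so
$$\phi_z(B\cup\{v\})\le\phi_{(z,z(v))}(B). \tag{5}$$

For $S\subseteq[n]$ define
$$G_a^S(z)=k!\,(k)_a\cdot\underset{B\subseteq S,\ |B|=k-a}{\operatorname{avg}}\ \phi_z(B),\qquad \|G_a^S\|^2=k^{-2a}\sum_zG_a^S(z)^2,$$
and set $G^S_{k+1}=0$. Note that $G_0^{[n]}=Q_\tau(f)$.

Define $m_a$ in the same way as $\|G_a^S\|^2$, but with the average over $B$ replaced by the expectation over $k-a$ independent uniform points of $[0,1]^2$. Here the two coordinates serve as position and value, and the cells are those of the $k\times k$ grid. In particular $m_0=1$.

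**Proposition 8.** Let $\beta\in\{\frac12,1\}$ and $L\ge k^2$. Suppose that $m_a\le(L/8)^a(a!)^\beta$ for all $a$. Then
$$q(\tau,\varepsilon)=O\big(L/\varepsilon^2+L\log^2(2+k^{2+\beta}/L)+k^2\log k\big).$$

**Lemma 9.** There is an absolute constant $C$ such that, for $1\le a\le k$:

(i) every $\tau$ satisfies $m_a\le(Ck^{5/2})^a\sqrt{a!}$;

(ii) a uniformly random $\tau$ satisfies $\mathbb E_\tau m_a\le(Ck^2)^a\,a!$.

**Proof of Theorem 3.** For the first claim, apply Proposition 8 with $\beta=1/2$ and $L=8Ck^{5/2}$.

For the second, Markov's inequality shows that $m_a>(2Ck^2/\zeta)^aa!$ for at most a $(\zeta/2)^a$ fraction of patterns. These fractions sum to at most $\zeta$ over $a\ge1$. For the remaining patterns, apply Proposition 8 with $\beta=1$ and $L=16Ck^2/\zeta$. ∎

### Proof of Proposition 8

We use a special case of the Dubins–Savage inequality [DS65]. Suppose $\xi_1,\dots,\xi_T$ are bounded and adapted to a filtration $(\mathcal F_i)$, with $\mathbb E[\xi_i\mid\mathcal F_{i-1}]\ge\operatorname{Var}[\xi_i\mid\mathcal F_{i-1}]$ for every $i$. Then
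$$\Pr\Big(\sum_i\xi_i\le-b\Big)\le\frac1{1+b}\qquad(b>0). \tag{6}$$

Put $w_a=L^a(a!)^\beta$. On sequences $G=(G_0,\dots,G_k)$, define the norms
$$\Psi_\theta(G)=\Big(\sum_{a=0}^k\theta^{a+1}\|G_a\|^2/w_a\Big)^{1/2},\qquad1\le\theta\le2.$$
Let $\rho=1+\sqrt{k^{2+\beta}/L}$, $\ell=4+4\log\rho$ and $W=4/\sqrt\delta$. Let $N$ be an integer that is a sufficiently large constant times $L/\varepsilon^2+L\ell^2+k^2\log k$.

The tester rejects if $n<N$. Otherwise it queries a uniformly random set $S$ of $N$ positions, and accepts if and only if all of the following hold:

* (T1) every cell contains at most $2N/k^2$ elements of $S$;
* (T2) $\Psi_2(G^S)\le W$;
* (T3) $|G_0^S-1|\le\varepsilon/2$.

**Completeness.** As $n\to\infty$, the cells and relative orders in the sample converge in law to those of $N$ independent uniform points of the square. So it suffices to show that each test fails with probability at most $\delta/4$ for such points. For (T1) this is the Chernoff bound.

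Let $r=k-a$. Two independent uniform $r$-subsets of $S$ share exactly $i$ points with probability at most
$$\binom ri\frac{(r)_i}{(N)_i}\le\frac{(r)_i^2\,(2/N)^i}{i!}.$$
Replace the shared points by their cells, using (5). The remaining parts of the two subsets are independent. Since $(k)_a(r)_i=(k)_{a+i}$, we obtain
$$\mathbb E\|G_a^S\|^2\le\sum_{i=0}^{k-a}\frac{(2/N)^i}{i!}\,m_{a+i}. \tag{7}$$
Together with $w_{a+i}/w_a\le L^i(a+i)!/a!$, this gives
$$\mathbb E\,\Psi_2(G^S)^2\le2\sum_b\frac{m_b}{w_b}\Big(2+\frac{2L}N\Big)^b\le4.$$
So Markov's inequality handles (T2). Finally $\mathbb EG_0^S=1$, and (7) gives $\operatorname{Var}G_0^S\le L/N$. So Chebyshev's inequality handles (T3).

**Soundness.** Fix $f$ with $|Q_\tau(f)-1|>\varepsilon$. If some cell contains more than $3n/k^2$ positions, then (T1) fails with probability at least $2/3$. Assume that no cell does.

Generate the sample by deleting uniformly random elements one at a time:
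$$[n]=S_n\supset S_{n-1}\supset\dots\supset S_N.$$
Call $S_j$ *balanced* if each cell contains at most $6j/k^2$ of its elements. By the Chernoff bound for sampling without replacement, all these sets are balanced except with probability at most $k^2\sum_{j\ge N}e^{-j/k^2}\le1/20$.

Put $\theta_j=2^{N/j}$ and $\psi_j=\Psi_{\theta_j}(G^{S_j})$. We have $\psi_j>0$, because $G_k^{S_j}$ is not identically zero. The plan is to show that $\psi_j$ is unlikely to decrease by much. Then (T2) controls the entire deletion process.

*One deletion.* Condition on a balanced set $S=S_j$ with $j>N$, and let $v$ be the deleted element. Then $\mathbb E\,G^{S-v}=G^S$. Split the sets $B$ according to whether they contain $v$. By (5),
$$G_a^S=\Big(1-\frac{k-a}j\Big)G_a^{S-v}+\frac1jR_a,\qquad\text{where }0\le R_a(z)\le G_{a+1}^{S-v}(z,z(v)). \tag{8}$$
Since $j\ge2k$, this implies $G^{S-v}\le2G^S$ pointwise. Hence
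$$|G_a^{S-v}(z)-G_a^S(z)|\le\frac2j\max\big(kG_a^S(z),\ G_{a+1}^S(z,z(v))\big).$$
As $S$ is balanced, $z(v)$ takes each value with probability at most $6/k^2$. Therefore
$$\mathbb E\|G_a^{S-v}-G_a^S\|^2\le\frac{24}{j^2}\Big(k^2\|G_a^S\|^2+\|G_{a+1}^S\|^2\Big). \tag{9}$$

Write $\theta=\theta_{j-1}$, and decompose $\xi:=\log(\psi_{j-1}/\psi_j)=\Delta+\log Z$, where
$$\Delta=\log\frac{\Psi_\theta(G^S)}{\psi_j},\qquad Z=\frac{\Psi_\theta(G^{S-v})}{\Psi_\theta(G^S)}.$$
Let $\bar a$ be the mean of $a+1$ under weights proportional to $\theta_j^{a+1}\|G_a^S\|^2/w_a$. We have $\log(\theta/\theta_j)\ge N/(2j^2)$ and $(\theta/\theta_j)^{k+1}\le2$. We use four facts.

1. By Jensen's inequality, $\Delta\ge\bar aN/(4j^2)$.
2. By convexity of the norm, $\mathbb EZ\ge1$.
3. By the triangle inequality, (9), and the bounds $k^2\le L$ and $w_a/w_{a-1}\le aL$,
$$V:=\mathbb E(Z-1)^2\le48L\bar a/j^2\le192(L/N)\Delta.$$
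4. Always $Z\ge1/\rho$. Indeed, $\|R_a\|\le k\|G_{a+1}^{S-v}\|$ and $w_{a+1}/w_a\le Lk^\beta$ for $a<k$. So (8) gives $\Psi_\theta(G^S)\le\big(1+k\sqrt{Lk^\beta}/j\big)\Psi_\theta(G^{S-v})$, and $j\ge L$.

For $y\ge1/\rho$ we have
$$|\log y|\le\ell\,|y-1|,\qquad\log y\ge y-1-\ell(y-1)^2.$$
Both are checked by treating $y\ge1/2$ and $y<1/2$ separately. Since $N\ge384L\ell^2$, we conclude that
$$\mathbb E\xi\ge\Delta-\ell V\ge\ell^2V\ge\operatorname{Var}\xi. \tag{10}$$

*The whole process.* Let $\sigma$ be the first moment of the deletion process at which $\psi_j>e^{19}W$, if there is one. Apply (6) to the increments $\xi$, replacing them by zero before $\sigma$ and from the first unbalanced set onward. This is allowed by (10). It shows that, with probability at least $19/20$, the following does not happen: all sets are balanced, $\sigma$ exists, and $\psi_N\le W$. The last condition is exactly (T2).

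Next, stop the martingale $G_0^{S_j}$ at $\sigma$ or at the first unbalanced set, whichever comes first. Before it stops, (9) bounds the conditional variance of each increment by
$$24L\psi_j^2/j^2\le24e^{38}W^2L/j^2.$$
The total variance is therefore $O(L/N)$. By Chebyshev's inequality, the stopped martingale ends within $\varepsilon/2$ of its starting value $Q_\tau(f)$, except with probability $1/20$.

Outside these three exceptional events, (T2) implies that the martingale was never stopped. Then $|G_0^{S_N}-Q_\tau(f)|\le\varepsilon/2$, so (T3) fails. The tester thus accepts with probability at most $3/20$. ∎

### Proof of Lemma 9

Put $r=k-a$. Let $I\subseteq[k]$ have size $a$, and let $t=(t_1\le\dots\le t_a)\in[k]^a$. Form a sequence of length $k$ by writing $t$ in the places $I$ and the sorted columns of $r$ independent uniform points in the other places. Let $\alpha_I(t)$ be the probability that this sequence is nondecreasing. Define the positive semidefinite matrix
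$$A(I,J)=\sum_t\alpha_I(t)\alpha_J(t).$$

Let $t$ and $u$ be the sorted columns and sorted rows of a tuple $z$. Suppose $\phi_z(B)=1$, with the entries of $z$ taking the roles in $I$. Then three independent events occur:

* $B$ forms a prescribed pattern, which has probability $1/r!$;
* its sorted columns fit, which has probability $\alpha_I(t)$;
* its sorted rows fit, which has probability $\alpha_{\tau(I)}(u)$.

Moreover, the triple $(I,t,u)$ determines such a $z$ up to reordering. Take a union bound over $I$, square, and sum over $z$. Since $k!(k)_a/r!\le k^{2a}$, we get
$$m_a\le a!\,k^{2a}\,\Sigma_\tau,\qquad\text{where }\Sigma_\tau=\sum_{I,J}A(I,J)\,A(\tau(I),\tau(J)).$$
As $a!\le a^a$, it suffices to prove
$$\Sigma_\tau\le C^a(k/a)^{a/2}\qquad\text{and}\qquad\mathbb E_\tau\Sigma_\tau\le C^a. \tag{11}$$
If $a>k/4$, there are at most $C^a$ quadruples $(I,J,t,u)$, and (11) is immediate. Assume from now on that $a\le k/4$.

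*A product bound.* For $I=\{i_1<\dots<i_a\}$ put $s_l=i_l-l$. Also put $s_0=t_0=0$, $s_{a+1}=r$ and $t_{a+1}=k$.

Generate the columns from a Poisson process $\mathcal N$ of rate $r/k\in[3/4,1]$, conditioned on $\mathcal N(k)=r$. Column $j$ corresponds to the time interval $(j-1,j]$. The conditioning event has probability at least $c/\sqrt k$.

Consider the nondecreasing stopping times $\sigma_l=\min\{x\ge t_l-1:\mathcal N(x)\ge s_l\}$ for $1\le l\le a+1$. On the event defining $\alpha_I(t)$, they satisfy $\sigma_l\le t_l$ and $\mathcal N(\sigma_l)=s_l$. The strong Markov property of the unconditioned process gives
$$\alpha_I(t)\le C\sqrt k\prod_{l=0}^a\kappa(t_{l+1}-t_l,\ s_{l+1}-s_l), \tag{12}$$
where $\kappa(y,d)$ is the probability that $\mathcal N(x)=d$ for some $x\ge0$ with $|x-y|\le1$.

After the first such $x$, the process stays at $d$ for one unit of time with probability at least $1/e$. Hence
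$$\kappa(y,d)\le e\int_{\max(0,y-1)}^{y+2}\Pr(\mathcal N(x)=d)\,dx.$$
It follows that
$$\sum_{y\ge0}\kappa(y,d)\le C,\qquad\sum_{d\ge0}\kappa(y,d)\le C,\qquad\kappa(y,d)\le\frac C{\sqrt{d+1}}.$$

Now consider a product of $m$ factors $\kappa(y_l,d_l)$ with $\sum_ld_l=D$. The factor with the largest $d_l$ is at most $C\sqrt{m/(D+1)}$, and the other factors can be summed freely. So each of the following sums of the product is at most $C^m/\sqrt{D+1}$:

* (a) the sum over all $(y_l)$ with a given total, for fixed $(d_l)$;
* (b) the sum over all $(d_l)$ with total $D$, for fixed $(y_l)$.

Applying (a) and (b) to (12) gives
$$\sum_t\alpha_I(t)\le C^a,\qquad\sum_I\alpha_I(t)\le C^a. \tag{13}$$
In particular, the row sums of $A$ are at most $C^a$, and hence so is its operator norm $\|A\|$.

*Pairs with a given intersection size.* Put $\Omega_b=\sum_{|I\cap J|=b}A(I,J)$. We claim that
$$\Omega_b\le C^a(k/a)^{a-b/2}. \tag{14}$$

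For $b$-sets $P\subseteq[a]$ and $R\subseteq[k]$, let $\mathcal J(P,R)$ be the family of $a$-sets $J$ whose elements with ranks in $P$ form the set $R$. Membership in this family fixes $s_l$ for $l\in P$. It therefore cuts the product in (12) into $b+1$ runs whose totals $D_0,\dots,D_b\ge0$ are fixed and sum to $r$. For a fixed $P$, these totals determine $R$. Applying (b) to each run gives
$$\max_t\sum_{J\in\mathcal J(P,R)}\alpha_J(t)\le C^a\sqrt k\prod_{j=0}^b(D_j+1)^{-1/2}.$$

Sum this over $R$. The largest $D_j$ is at least $r/(a+1)$, so its factor absorbs $\sqrt k$ at a cost of $C^a$. The other $b$ totals sum to at most $k$, so they contribute at most
$$e^a\Big(\sum_{d\ge0}\frac{e^{-ad/k}}{\sqrt{d+1}}\Big)^b\le C^a(k/a)^{b/2}.$$

To bound $\Omega_b$, take $R=I\cap J$. There are at most $2^a$ choices of $P$. For each $R$ there are at most $\binom k{a-b}\le e^a(k/a)^{a-b}$ sets $I\supseteq R$. Combining these counts with the first inequality in (13) proves (14).

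*Conclusion.* By Cauchy–Schwarz,
$$\Sigma_\tau\le\operatorname{tr}A^2\le\|A\|\operatorname{tr}A=\|A\|\,\Omega_a\le C^a(k/a)^{a/2}.$$

For a uniformly random $\tau$, the pair $(\tau(I),\tau(J))$ is uniform among pairs of $a$-sets with the same intersection size $b$ as $(I,J)$. There are at least $\binom k{2a-b}\ge(k/2a)^{2a-b}$ such pairs. By (14),
$$\mathbb E_\tau\Sigma_\tau\le\sum_{b=0}^a\Omega_b^2\,(2a/k)^{2a-b}\le C^a.$$
This proves (11) and the lemma. ∎
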